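\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz,hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Super-Apollonian Continued Fractions by Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Chaubey, Fuchs, Hines and Stange on Super-Apollonian continued fractions. One positive definite Hermitian form decreases at every step of the algorithm. Together with the transition rule for the digits, this shows that rational expansions terminate, that irrational expansions converge, and that every fraction with $|z-p/q|<(2-\sqrt2)/|q|^2$ is a convergent, the constant being sharp. The invertible extension and invariant measures come from the transition rule alone. As a by-product, we prove the conjectured ergodicity of these measures.
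\end{abstract}

\maketitle

\section{Introduction}

Super-Apollonian continued fractions have three ancestors. A.~L.~Schmidt approximated complex numbers by Gaussian rationals using nested circles and triangles \cite{S1}, and he and Nakada worked out the ergodic theory of that algorithm \cite{S2,N}. Graham, Lagarias, Mallows, Wilks and Yan introduced the Super-Apollonian group and its normal forms in their study of circle packings \cite{GLMWY1}. Romik turned the tree of Pythagorean triples into a dynamical system \cite{R}. Chaubey, Fuchs, Hines and Stange \cite{CFHS} brought these subjects together in two maps $T_A$ and $T_B$ of the Riemann sphere, each assembled from eight circle inversions.

Their main result is that these maps are continued fraction algorithms with the familiar properties of the Gauss map. It comes in three parts (we use the numbering of the arXiv version). Expansions terminate at rational points and converge at all others \cite[Theorems 3.1 and 3.2]{CFHS}. Every sufficiently good approximation is a convergent, with an explicit best constant \cite[Theorem 3.4]{CFHS}. An invertible extension supplies invariant measures \cite[Theorem 3.5]{CFHS}. We prove all three parts from the definitions, as Theorems \ref{thm:exp}, \ref{thm:approx} and \ref{thm:ext} respectively.

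The idea is to measure progress by a quantity that treats all eight inversions alike. If $\m$ is the inversion in the circle $f_\m=0$, then a single positive definite Hermitian form $h$ satisfies
\[
h\circ\m=h+2f_\m .
\]
The algorithm applies $\m$ only where $f_\m<0$, so $h$ always decreases. This has the following effects.
\begin{itemize}
\item Termination is immediate. The proof in \cite{CFHS} follows numerator and denominator through eight branches, two of which reduce neither.
\item Convergence follows because a bounded set of integer matrices is finite. In \cite{CFHS}, the shrinking of the nested regions to a point is asserted without argument.
\item The approximation theorem follows by stopping the algorithm at a time when the fraction has least height. The proof in \cite{CFHS} classifies the ways in which a convergent can first appear, normalizes each using the symmetries of the super-packing, and reads the bound from four figures. We need no classification and no facts about the super-packing. We also prove that the constant is sharp, which is stated there without an accompanying construction.
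\end{itemize}
The construction of the invertible extension in \cite{CFHS} is already brief, once a family of set identities has been read from a figure. Here those identities are the transition rule for the digits, which we need in any case.

Several ingredients are borrowed. In Lorentz coordinates $h$ is the time coordinate, and descent on that coordinate by reflections is classical \cite{CA,Con}. In Descartes coordinates it is half the sum of the curvatures, which drives the reduction algorithm of \cite{GLMWY0}. Its decrease on quadruples is noted in \cite[Section 4]{CFHS}, although termination is deduced there from the planar theorem. The device of sending the fraction to infinity, where the constant comes from two orthogonal circles, is from \cite{CFHS}; the constant itself is Schmidt's \cite[Theorem 2.5]{S1}. Markov boundary maps and their rectangular extensions go back to \cite{BS,AF}. Hines \cite{H} has extended the construction to other right-angled polyhedra. We have not been able to consult that thesis, and our comparisons are with \cite{CFHS}, which contains the only proofs we have seen.

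Section \ref{sec:back} defines the maps and proves the two lemmas on which everything rests. Section \ref{sec:dyn} proves the main results. The remaining sections are applications: Section \ref{sec:quad} recovers the reduction of Descartes and Lorentz quadruples, and Section \ref{sec:erg} proves the ergodicity conjectured in \cite[Conjecture 5.2]{CFHS}.

\section{Circles and the Super-Apollonian group}\label{sec:back}

\subsection{The base quadruples and the two maps}

For $z=x+iy$, put
\begin{align*}
a_1&=x^2-x+(y-1)^2, & a_2&=x^2-x+y^2, & a_3&=1-x, & a_4&=x,\\
b_1&=y, & b_2&=1-y, & b_3&=x^2+y^2-y, & b_4&=(x-1)^2+y^2-y.
\end{align*}
We identify such a function $f$ with the Hermitian form $f(p,q)=|q|^2f(p/q)$ on $\CC^2$, whose sign is defined on all of $\PP^1(\CC)$. The open discs $A_j=\{a_j<0\}$ and $B_j=\{b_j<0\}$ are the four outer half-planes of the unit square and the four discs having its sides as diameters (Figure \ref{fig:base}).

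The $A_j$ are disjoint and pairwise tangent, and so are the $B_j$. In both cases the points of tangency are the six \emph{vertices}
\[
V=\{0,\ 1,\ \infty,\ i,\ 1+i,\ 1/(1-i)\}.
\]
The circles $\partial A_j$ and $\partial B_k$ are orthogonal for $j\ne k$, while the closures $\ov{A_j}$ and $\ov{B_j}$ are disjoint. The eight discs cover exactly the complement of $V$, because the diagonals cut the square into four right triangles, each inscribed in one of the discs. The sets
\[
B_j'=\ov{A_j}\setminus\bigcup_{k\ne j}B_k,\qquad A_j'=\ov{B_j}\setminus\bigcup_{k\ne j}A_k
\]
are closed ideal triangles inscribed in $A_j$ and $B_j$ respectively.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\draw (-1.1,0)--(2.1,0);
\draw (-1.1,1)--(2.1,1);
\draw (0,.5) circle (.5);
\draw (1,.5) circle (.5);
\draw[dashed] (0,-.6)--(0,1.6);
\draw[dashed] (1,-.6)--(1,1.6);
\draw[dashed] (.5,0) circle (.5);
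\draw[dashed] (.5,1) circle (.5);
\node at (-.6,-.3) {$B_1$}; \node at (-.6,1.3) {$B_2$};
\node at (-.25,.5) {$B_3$}; \node at (1.25,.5) {$B_4$};
\node at (.5,.89) {$B_1'$}; \node at (.5,.11) {$B_2'$};
\node at (1.8,.5) {$B_3'$}; \node at (-.8,.5) {$B_4'$};
\end{tikzpicture}
\caption{The regions of $T_B$. The circles $\partial A_j$ are dashed.}
\label{fig:base}
\end{figure}

The inversion $\s_j$ in $\partial A_j$ is called a \emph{swap}, and the inversion in $\partial B_j$ is written $\s_j^\perp$. These eight \emph{letters} generate the Super-Apollonian group $\Gamma$. To each letter $\m$ we attach a form and two regions:
\[
\begin{array}{c|ccc}
\m & f_\m & L_\m & R_\m\\ \hline
\s_j & a_j & A_j & B_j'\\
\s_j^\perp & b_j & A_j' & B_j
\end{array}
\]
A point outside $V$ lies in exactly one $L_\m$ and in exactly one $R_\m$, and
\begin{equation}\label{eq:neg}
f_\m<0\quad\text{on }(L_\m\cup R_\m)\setminus V.
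\end{equation}
The maps of \cite{CFHS} are
\[
T_A(w)=\m w\quad(w\in L_\m),\qquad T_B(z)=\m z\quad(z\in R_\m).
\]
Both fix the vertices. The reflection $z\mapsto i\bar z$ exchanges $a_j$ with $b_{5-j}$, so it conjugates $T_A$ to $T_B$. It preserves Euclidean distances and absolute values of denominators. We therefore give proofs for $T_B$ only.

\subsection{The height}

Each of the eight forms can be written
\begin{equation}\label{eq:form}
f_\m(p,q)=\kappa|p|^2-\re(\bar\beta p\bar q)+\lambda|q|^2,\qquad \kappa,\lambda\in\ZZ,\quad \beta\in\ZZ[i],\quad |\beta|^2-4\kappa\lambda=1.
\end{equation}
The inversion $\m$ lifts to the antilinear involution
\begin{equation}\label{eq:lift}
\m(p,q)=(\beta\bar p-2\lambda\bar q,\ 2\kappa\bar p-\bar\beta\bar q)
\end{equation}
of $\CC^2$. Its matrix has determinant $-1$. Thus it preserves $\ZZ[i]^2$, and also $|[\mathbf u,\mathbf v]|$, where $[\mathbf u,\mathbf v]$ is the determinant of two vectors. Words act on $\CC^2$ by composing these lifts.

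Let $h=x^2+y^2-x-y+1=|z-\frac{1+i}2|^2+\frac12$. This form is positive definite, takes integer values on $\ZZ[i]^2$, and satisfies
\begin{equation}\label{eq:sum}
a_j+b_j=h,\qquad \sum_k a_k=\sum_k b_k=2h.
\end{equation}
We call the points of $\QQ(i)\cup\{\infty\}$ \emph{rational}. The \emph{height} of a rational point $p/q$ in lowest terms is the positive integer $h(p,q)$.

\begin{lemma}\label{lem:height}
For every letter $\m$ and every $\mathbf v\in\CC^2$, we have $h(\m\mathbf v)=h(\mathbf v)+2f_\m(\mathbf v)$.
\end{lemma}

\begin{proof}
An inversion negates the form of its own circle and fixes the form of any orthogonal circle. Indeed, after a change of variables in $\SL_2(\CC)$ it is complex conjugation times a scalar of modulus one, which negates $\im(p\bar q)$ and fixes $|p|^2$, $|q|^2$ and $\re(p\bar q)$. Apply this to the expressions $h=\sum_{k\ne j}b_k-a_j=\sum_{k\ne j}a_k-b_j$ given by \eqref{eq:sum}.
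\end{proof}

\subsection{Normal forms and the transition rule}

Write $\m\to\m'$ if $\m\ne\m'$ and $(\m,\m')$ is not of the form $(\s_j,\s_k^\perp)$ with $j\ne k$. A word $\m_1\m_2\cdots$ is in \emph{swap normal form} if $\m_n\to\m_{n+1}$ for all $n$, and in \emph{invert normal form} if $\m_{n+1}\to\m_n$ for all $n$.

\begin{lemma}\label{lem:markov}
For every letter $\m$,
\[
\m\ov{R_\m}=\bigcup_{\m':\,\m\to\m'}R_{\m'}\supset V,\qquad
\m\ov{L_\m}=\bigcup_{\m':\,\m'\to\m}L_{\m'}\supset V.
\]
\end{lemma}

\begin{proof}
If $\m=\s_j^\perp$, both sides of the first equality are the complement of $B_j$. Let $\m=\s_j$. The complement of the three tangent discs $B_k$, $k\ne j$, consists of two closed triangles, one on each side of $\partial A_j$. They are $B_j'$ and $B_j\cup\bigcup_{k\ne j}B_k'$. Since $\s_j$ preserves the three discs, it exchanges the triangles, as required. In both cases the set obtained is the complement of a union of some of the eight open discs, so it contains $V$. The second statement follows by applying $z\mapsto i\bar z$, which reverses the relation $\to$.
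\end{proof}

\section{The two dynamical systems}\label{sec:dyn}

\subsection{Expansions on $\PP^1(\CC)$}

The \emph{$T_B$-expansion} of $z$ is the word $\m_1\m_2\cdots$ defined by $T_B^{n-1}z\in R_{\m_n}\setminus V$. It ends if the orbit reaches $V$. Put $g_n=\m_1\cdots\m_n$ and $g_0=1$, so that $T_B^nz=g_n^{-1}z$. The \emph{Farey regions} of $z$ are the sets $F_n=g_{n-1}R_{\m_n}$, and its \emph{convergents} are the points $g_n\alpha$ with $\alpha\in V$ and $n\ge0$. For $T_A$, replace $R$ by $L$. Two fractions $p/q$ and $p'/q'$ in lowest terms have the same \emph{parity} if $pq'\equiv qp'\pmod 2$.

\begin{theorem}\label{thm:exp}
The $T_B$-expansion of any $z\in\PP^1(\CC)$ is in swap normal form, and its $T_A$-expansion is in invert normal form. For either map:
\begin{enumerate}
\item If $z$ is rational, its expansion has finite length $N$, and $z=g_N\alpha$, where $\alpha$ is the unique vertex with the parity of $z$.
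\item If $z$ is irrational, its expansion is infinite, $\bigcap_nF_n=\bigcap_n\ov{F_n}=\{z\}$, and $g_n\alpha\to z$ for each $\alpha\in V$.
\end{enumerate}
\end{theorem}

So an irrational point is determined by its word, a rational point by its word and parity, and the maps act on words as shifts.

\begin{proof}
Lemma \ref{lem:markov} gives the normal form. Since $\ov{F_n}=g_n\m_n\ov{R_{\m_n}}$, it also gives
\begin{equation}\label{eq:nest}
\ov{F_{n+1}}\subset\ov{F_n},\qquad g_nV\subset\ov{F_n}.
\end{equation}

(1) By Lemma \ref{lem:height} and \eqref{eq:neg}, each step lowers the height, so the orbit reaches $V$. Modulo $2$, the map \eqref{eq:lift} is multiplication by the unit $\beta$, so it preserves parity. Distinct vertices have different parities, since for them $|pq'-qp'|^2$ is $1$ or $2$.

(2) The orbit consists of irrational points, so it never reaches $V$. Let $\mathbf v\in\CC^2$ represent a point of $\bigcap\ov{F_n}$. Then $f_{\m_n}(g_{n-1}^{-1}\mathbf v)\le0$ for all $n$, so $h(g_n^{-1}\mathbf v)$ is nonincreasing. If $\mathbf v$ represents $z$, the sequence is strictly decreasing, so the maps $g_n^{-1}$ of $\CC^2$ are pairwise distinct. Each of them is linear or antilinear with matrix entries in $\ZZ[i]$. If $\bigcap\ov{F_n}$ contained a second point, they would be uniformly bounded on a basis of $\CC^2$, and hence finite in number. This is a contradiction. The nested compact sets $\ov{F_n}$ therefore shrink to $z$, and $g_n\alpha\to z$ by \eqref{eq:nest}.
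\end{proof}

\subsection{The invertible extension and its measures}

The space of geodesics used in \cite{CFHS} is
\[
\G=\bigcup_{\m\to\m'}L_\m\times R_{\m'}
=\bigcup_j(A_j\times B_j)\cup\bigcup_{j\ne k}(A_j'\times B_k)\cup\bigcup_{j\ne k}(A_j\times B_k')\cup\bigcup_{j,k}(A_j'\times B_k').
\]
It carries the measure $d\nu=|z-w|^{-4}\,dA(w)\,dA(z)$, where $dA$ is Euclidean area. Define $T(w,z)=(\m w,\m z)$ for $z\in R_\m\setminus V$. Let $\Omega$ be the complement of the $\Gamma$-images of the eight circles. It is a $\Gamma$-invariant set of full measure.

\begin{theorem}\label{thm:ext}
The map $T$ is a $\nu$-preserving bijection of $\G\cap\Omega^2$, and $T^{-1}(w,z)=(\m w,\m z)$ for $w\in L_\m$. The marginals of $\nu$, namely
\[
d\mu_A(w)=dA(w)\int_{\m\ov{R_\m}}\frac{dA(z)}{|z-w|^4}\quad(w\in L_\m),\qquad
d\mu_B(z)=dA(z)\int_{\m\ov{L_\m}}\frac{dA(w)}{|z-w|^4}\quad(z\in R_\m),
\]
are invariant under $T_A$ and $T_B$ respectively.
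\end{theorem}

The removal of a null set is left implicit in \cite{CFHS}. It is necessary, since the points $(-2i,-1+\frac i2)$ and $(2i,1-\frac i2)$ of $\G$ have the same image.

\begin{proof}
Group the rectangles of $\G$ by their second factor, and then by their first. Lemma \ref{lem:markov} gives
\begin{equation}\label{eq:G}
\G=\bigcup_\m \m\ov{L_\m}\times R_\m=\bigcup_\m L_\m\times\m\ov{R_\m}.
\end{equation}
Within $\Omega^2$ both unions are disjoint, the closures can be dropped, and $T$ maps $\m L_\m\times R_\m$ bijectively onto $L_\m\times\m R_\m$. It preserves $\nu$ because $|\m z-\m w|^4=J_\m(z)J_\m(w)|z-w|^4$, where $J_\m$ is the absolute Jacobian of the inversion. Finally, the second projection intertwines $T$ with $T_B$, and the first intertwines $T^{-1}$ with $T_A$.
\end{proof}

We will also apply $T$ to rational points, using the following statement, which has no exceptional set.

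\begin{lemma}\label{lem:forward}
Let $z\in R_\m\setminus V$. Then $(w,z)\in\G$ if and only if $w\in\m\ov{L_\m}$, and in that case $T(w,z)\in\G$. In particular, $(\infty,z)\in\G$.
\end{lemma}

\begin{proof}
The criterion is \eqref{eq:G}. By Lemma \ref{lem:markov}, it holds for $w=\infty$, and there is a letter $\m'$ with $\m\to\m'$ and $\m z\in R_{\m'}$. The same lemma gives $\ov{L_\m}\subset\m'\ov{L_{\m'}}$. Hence $w\in\m\ov{L_\m}$ implies $(\m w,\m z)\in\m'\ov{L_{\m'}}\times R_{\m'}\subset\G$.
\end{proof}

\subsection{Good approximations are convergents}

\begin{theorem}\label{thm:approx}
Let $z\in\CC$ and $p,q\in\ZZ[i]$ with $q\neq0$. If
\[
\left|z-\frac pq\right|<\frac{C}{|q|^2},\qquad C=\frac{\sqrt2}{1+\sqrt2}=2-\sqrt2,
\]
then $p/q$ is a convergent of $z$ for both $T_A$ and $T_B$. For each map, this fails with any larger constant.
\end{theorem}

We first put the inequality in invariant form. Let $r$ be a rational point, with primitive vector $\mathbf r\in\ZZ[i]^2$. For points $w,z\ne r$, represented by any vectors $\mathbf w,\mathbf z$, put
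\[
d_r(w,z)=\frac{|[\mathbf w,\mathbf z]|}{|[\mathbf w,\mathbf r]|\,|[\mathbf z,\mathbf r]|}.
\]
For $g\in\Gamma$ and $p/q$ in lowest terms, we have
\begin{equation}\label{eq:d}
d_{gr}(gw,gz)=d_r(w,z),\qquad d_{p/q}(\infty,z)=\frac1{|q|^2\,|z-p/q|}.
\end{equation}

\begin{lemma}\label{lem:discs}
Let $E$ and $E'$ be closed discs in $\PP^1(\CC)$, each bounded by one of the eight circles, and neither containing the rational point $r$. If they are equal or have orthogonal boundaries, then $d_r(w,z)\le1/C$ for all $w\in E$ and $z\in E'$.
\end{lemma}

\begin{proof}
Change variables in $\SL_2(\CC)$ so that $\mathbf r=(1,0)$. Then $d_r$ is Euclidean distance, and $E$ and $E'$ are bounded discs. The form $f_\m$ of either boundary still has discriminant $|\beta|^2-4\kappa\lambda=1$, and its leading coefficient $\kappa$ is now the nonzero integer $f_\m(\mathbf r)$. So its circle has radius $1/(2|\kappa|)\le\frac12$. By Pythagoras the centers are at most $1/\sqrt2$ apart, and $\frac12+\frac1{\sqrt2}+\frac12=1/C$.
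\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We may take $r=p/q$ in lowest terms. Suppose that $r$ is not a convergent of $z$; in particular $r\ne z$, by Theorem \ref{thm:exp}. Along the expansion of $z$, put
\[
w_n=g_n^{-1}\infty,\qquad r_n=g_n^{-1}r,\qquad z_n=g_n^{-1}z.
\]
No $r_n$ is a vertex. By \eqref{eq:d}, we obtain a contradiction if $d_{r_n}(w_n,z_n)\le1/C$ for a single $n$.

Among the indices with $(w_n,r_n)\in\G$, which include $n=0$, choose one for which $r_n$ has least height. Let $r_n\in R_\m$ and put $E=\{f_\m\ge0\}$. Then $r_n\notin E$, and $w_n\in E$ by Lemma \ref{lem:forward}. If $z_n\in E$, apply Lemma \ref{lem:discs} with $E'=E$.

Otherwise $f_\m(z_n)<0$, so $z_n$ is not a vertex and the expansion continues. We cannot have $z_n\in R_\m$, for then $(w_{n+1},r_{n+1})=T(w_n,r_n)$ would lie in $\G$ and $r_{n+1}$ would have smaller height. Hence $\m=\s_j$ and $z_n\in B_k$ for some $k\ne j$. Lemma \ref{lem:discs} now applies with $E'=\ov{B_k}$, unless $r_n\in\partial B_k$.

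In that exceptional case the next letter $\s_k^\perp$ fixes $r_n$ and preserves $E=\m\ov{L_\m}$. So $n+1$ is also a minimizing index, and we repeat the argument there. The exception cannot recur: $z_{n+1}\notin B_k$, and $r_{n+1}=r_n$, not being a vertex, lies on no other circle $\partial B_l$. This proves the first assertion.

For sharpness, take $w_*=-(\sqrt2-1)i\in\partial A_1'$ and $z_*=-\sqrt2+i\in\partial B_2$. Then
\[
d_{-1}(w_*,z_*)=\frac{|z_*-w_*|}{|w_*+1|\,|z_*+1|}=\frac2{4-2\sqrt2}=\frac1C.
\]
Given $C'>C$, choose a nearby pair $(w,z)\in(A_1'\times B_2)\cap\Omega^2\subset\G$ with $d_{-1}(w,z)>1/C'$. Let $\mf l_1\mf l_2\cdots$ be the $T_A$-expansion of $w$, which is infinite since $w\in\Omega$. By Theorem \ref{thm:exp} we can choose $g=\mf l_N\cdots\mf l_1$ with $d_{-1}(g^{-1}\infty,z)>1/C'$.

Since $T^{-N}(w,z)=(gw,gz)$, the $T_B$-expansion of $gz$ is $\mf l_N\cdots\mf l_1$ followed by that of $z$. Its convergents are therefore the images under $g$ of $T_A$-convergents of $w$ and $T_B$-convergents of $z$. By \eqref{eq:nest}, they lie in $g(V\cup A_1'\cup\ov{B_2})$. But $-1\notin V\cup A_1'\cup\ov{B_2}$. So the reduced fraction $p/q=g(-1)$ is not a convergent of $gz$, and in particular is finite, while $|gz-p/q|<C'/|q|^2$ by \eqref{eq:d}.
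\end{proof}

Allowing $n=0$ in the definition of a convergent matters only when the expansion is empty. Indeed, a finite vertex $p/q$ has distance at least $\frac{\sqrt5-1}2|q|^{-2}>C|q|^{-2}$ from each of the eight discs whose boundary does not contain it. Under the hypothesis of the theorem, it is therefore fixed by $\m_1$.

\section{Reduction of Descartes and Lorentz quadruples}\label{sec:quad}

A \emph{Descartes quadruple} is a solution of $(\sum y_j)^2=2\sum y_j^2$, which we take to have positive sum. The matrix $S_j$ replaces $y_j$ by $2\sum_{k\ne j}y_k-y_j$. The matrix $S_j^\perp$ adds $2y_j$ to the other entries and negates $y_j$. The map $T_S$ applies $S_j^\perp$ if some $y_j<0$, and failing that applies $S_j$ if some $y_j>\sum_{k\ne j}y_k$. The map $T_I$ makes the two tests in the opposite order.

The orthogonal involution
\[
J\mathbf y=\tfrac12(y_1+y_2+y_3+y_4,\ y_1+y_2-y_3-y_4,\ y_1-y_2+y_3-y_4,\ y_1-y_2-y_3+y_4)
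\]
takes Descartes quadruples to \emph{Lorentz quadruples}, the solutions of $x_0^2=x_1^2+x_2^2+x_3^2$ with $x_0>0$. We put $T_L=JT_SJ$. (This is the map of \cite[Section 4.1]{CFHS} with its inequalities read strictly, as they must be if $(3,1,2,2)$ is to move.) The following is \cite[Theorems 4.1--4.3]{CFHS}.

\begin{theorem}
Iteration of $T_S$ or $T_I$ takes every primitive integer Descartes quadruple to a permutation of $(1,1,0,0)$. Iteration of $T_L$ takes every primitive integer Lorentz quadruple to one of the six with $x_0=1$. The letters, listed in the order applied, are in swap normal form for $T_S$ and $T_L$, and in invert normal form for $T_I$.
\end{theorem}

\begin{proof}
With $t=\frac12(y_1+y_2+y_3-y_4)$, the Descartes equation reads $(y_1+y_2)(y_1+y_3)=t^2+y_1^2$. So for one choice of sign there is a vector $\mathbf v=(p,q)$ with
\[
(|p|^2,\ |q|^2,\ p\bar q)=\pm(y_1+y_3,\ y_1+y_2,\ t+iy_1).
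\]
This says that $b_j(\mathbf v)=\pm y_j$ for all $j$, and the sign is $+$ by \eqref{eq:sum}. The point $p/q$ is rational.

By \eqref{eq:sum} and the proof of Lemma \ref{lem:height}, the letters $\s_j$ and $\s_j^\perp$ act on $(b_1,\dots,b_4)$ as $S_j$ and $S_j^\perp$, and the two tests read $b_j<0$ and $a_j<0$. Thus $T_S$ and $T_I$ become $T_B$ and $T_A$, and Theorem \ref{thm:exp} applies. At a vertex two entries vanish, so the other two are equal, and they equal $1$ by primitivity. Finally, integer quadruples of either kind have even sum, so $J$ exchanges the primitive ones.
\end{proof}

\section{Ergodicity}\label{sec:erg}

We end with \cite[Conjecture 5.2]{CFHS}. The method is the classical density argument with bounded distortion (compare \cite{Re}); Schmidt proved the corresponding result for his own algorithm in \cite{S2}. We use one outside fact, which was not needed above: the closure of the union of the circles of an Apollonian packing has area zero \cite{KS}.

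\begin{theorem}
The measures $\mu_A$ and $\mu_B$ are ergodic for $T_A$ and $T_B$ respectively.
\end{theorem}

\begin{proof}
The measure $\mu_B$ has the same null sets as area. If every letter of an irrational $z$ is a swap, then $z=\lim g_n\infty$ lies in the closure of the Apollonian packing generated by the $\partial B_j$. If no letter is a swap, the same holds with the $\partial A_j$. The $\Gamma$-images of these two closures form a null set, so almost every $z$ has infinitely many letters of each kind. By the normal form, there is then a $j$ with $(\m_n,\m_{n+1})=(\s_j,\s_j^\perp)$ for infinitely many $n$.

Let $X=T_B^{-1}X$ have positive area, and choose such a $z$ that is a Lebesgue density point of $X$. For these $n$, the round discs $F_{n+1}=g_nB_j$ contain $z$ and shrink to it. So the proportion of $F_{n+1}$ lying outside $X$ tends to $0$. By \eqref{eq:nest}, we have $T_B^n=g_n^{-1}$ on $F_{n+1}\cap\Omega$, and hence $F_{n+1}\setminus X=g_n(B_j\setminus X)$ up to a null set.

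The Jacobian of $g_n$, from spherical area to Euclidean area, is a constant times the inverse fourth power of the chordal distance to the pole $g_n^{-1}\infty$. By Lemma \ref{lem:forward}, applied along the orbit of $(\infty,z)$, this pole lies in $\ov{L_{\m_n}}=\ov{A_j}$, which is disjoint from $\ov{B_j}$. So the ratio of any two values of the Jacobian on $B_j$ is bounded independently of $n$. It follows that $B_j\setminus X$ is null. Since $T_B$ maps $B_j$ onto its exterior, $X$ has full measure.
\end{proof}

\end{document}
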